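\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xx}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pe}{P_\epsilon}
\newcommand{\pe}{\pi_\epsilon}

\title{The Exact Stability Radius of\\ $L_2$-Geometrically Ergodic Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
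Approximate Markov chain Monte Carlo replaces a kernel $P$, with stationary distribution $\pi$, by a nearby kernel.
Negrea and Rosenthal showed that $L_2(\pi)$-geometric ergodicity survives this replacement if $P$ is reversible and the operator norm of the error is less than the absolute spectral gap.
We determine the exact threshold for every chain, reversible or not.
It is a constant $\kappa$, the reciprocal of the limiting norm of the Green operators of sets of small probability.
All irreducible aperiodic kernels within distance $\epsilon$ of $P$ are $L_2(\pi)$-geometrically ergodic if and only if $\epsilon<\kappa$.
The constant $\kappa$ is at least the spectral gap, and can be of order one when the gap is arbitrarily small.
On the whole range $\epsilon<\kappa$ we bound the $\chi^2$-divergence between the stationary distributions, with an optimal constant.
We compute $\kappa$ for Gaussian autoregressions and for a class of Metropolis--Hastings algorithms.
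\end{abstract}

\section{Introduction}

Many Markov chain Monte Carlo (MCMC) algorithms cannot be run as designed, because a likelihood has to be subsampled, estimated or integrated numerically.
The simulated kernel $\Pe$ is then a perturbation of an ideal kernel $P$.
One would like to know whether $\Pe$ has a stationary distribution $\pe$, whether it converges geometrically, and how far $\pe$ can be from the target $\pi$.

The main theorem of Negrea and Rosenthal \cite{NR} treats these questions in $L_2(\pi)$.
Let $P$ be reversible with absolute spectral gap $\alpha$, and let $\Pe$ be irreducible and aperiodic with $\norm{P-\Pe}\le\epsilon<\alpha$ in the $L_2(\pi)$ operator norm.
Their theorem says that $\Pe$ is $L_2(\pi)$-geometrically ergodic with factor $1-\alpha+\epsilon$, and that
\begin{equation}\label{eq:NR}
\norm{\pe-\pi}\le\frac{\epsilon}{\sqrt{\alpha^2-\epsilon^2}} .
\end{equation}
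In this paper we remove reversibility, and we replace the condition $\epsilon<\alpha$ by one that is necessary and sufficient for each individual chain $P$.

\subsection{The Stability Radius}

A spectral gap may be small because of a bottleneck between two modes, or because the chain takes short steps.
Neither of these makes geometric ergodicity fragile.
What matters is how long the chain can remain in sets of very small probability.
Let $P_A$ be the kernel killed on leaving $A$, and put
\[
\frac1\kappa=\lim_{\delta\downarrow0}\ \sup_{0<\pi(A)\le\delta}\ \Bigl\lVert\sum_{n\ge0}P_A^n\Bigr\rVert .
\]
For irreducible aperiodic $P$ we prove the following dichotomy.
\begin{itemize}
\item If $\epsilon<\kappa$, then every irreducible aperiodic $\Pe$ with $\norm{P-\Pe}\le\epsilon$ is $L_2(\pi)$-geometrically ergodic, and $\norm{\pe-\pi}$ obeys an explicit bound.
\item If $\epsilon\ge\kappa$ and $\epsilon>0$, then some such $\Pe$ has no stationary distribution in $L_2(\pi)$.
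\end{itemize}
One always has $\kappa\ge\alpha$.
For a Gaussian AR(1) process $\kappa=1$, whatever its gap.
For a Metropolis--Hastings chain with a non-atomic target whose accepted moves form a compact operator, $\kappa$ is the essential infimum of the acceptance probability, however well separated the modes are.

\subsection{Outline of the Paper}

Section~\ref{sec:related} describes earlier results and the ideas that we borrow.
Section~\ref{sec:bounds} states our results.
Theorem~\ref{thm:main} covers the range $\epsilon<\kappa$, and Theorem~\ref{thm:converse} is its converse.
Theorem~\ref{thm:uniform} gives an explicit convergence rate under a conductance condition, and Proposition~\ref{prop:sharp} concerns the optimality of the bounds on $\pe$.
Section~\ref{sec:mcmc} contains applications.
The general results are proved in the appendices.

\section{Related Work}\label{sec:related}

Perturbation bounds for uniformly ergodic chains were given by Mitrophanov \cite{Mit} and by Johndrow et al.\ \cite{JMMD}.
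Ferr\'e, Herv\'e and Ledoux \cite{FHL} and Rudolf and Schweizer \cite{RS} treat geometrically ergodic chains, assuming a drift condition for the perturbed kernel.
Rudolf, Smith and Quiroz \cite{RSQ} survey the area.

The closest work is \cite{NR}, whose setting we adopt.
In the same setting, Cui, Dong, Jasra and Tong \cite{CDJT} assume that $P$ is reversible with a spectral gap and that $\epsilon$ is sufficiently small.
They obtain geometric convergence, a $\chi^2$-divergence of order $\epsilon^2$, and bounds on Monte Carlo error.
Lin, Liu and Smith \cite{LLS} improve on generic perturbation bounds by using the structure of graphical models.
For non-reversible chains, the singular value gap of Chatterjee \cite{Cha} (see also Xu \cite{Xu}) is a natural substitute for $\alpha$.
We use it to bound the bias, but in general it is smaller than the stability radius.

A separate literature deduces a spectral gap, or quasi-compactness, of a positive operator from hyperboundedness or from a tail norm condition.
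See Hino \cite{Hino}, Gong and Wu \cite{GW}, Miclo \cite{Mic}, Wang \cite{Wang}, and Gl\"uck \cite{Glu}, who traces such results to Lotz and Mart\'inez.
The principle that sets of small measure decide whether there is a gap belongs to these authors, and for reversible $P$ the qualitative part of Theorem~\ref{thm:main} is close to their criteria.
Our contribution is the exact radius for general $P$, the converse for every chain including the endpoint, and the optimal constants.

The formula for $\kappa$ has a precedent in control theory.
A non-negative matrix $M$ with spectral radius below one has stability radius $1/\norm{(I-M)^{-1}}$, attained by a non-negative perturbation of rank one; see Hinrichsen and Son \cite{HS}, and Fischer \cite{Fis} for infinite dimensions.
Such a perturbation creates mass, which a Markov kernel cannot do.
We instead link infinitely many rank-one perturbations along sets of rapidly decreasing probability, so that very little mass has to be moved.

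For reversible chains, $\kappa$ is the limit at zero of the spectral profile of Goel, Montenegro and Tetali \cite{GMT}, and Lemma~\ref{lem:key} refines a truncation argument used there.
Lemma~\ref{lem:harris} adapts the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.
Proposition~\ref{prop:sharp}(ii) uses restart perturbations, as Vial and Subramanian \cite{VS} do in total variation.

\section{Perturbation Bounds}\label{sec:bounds}

\subsection{Definitions and Notation}

Let $\pi$ be a probability measure on a countably generated space $(\Xx,\Sigma)$, with $0<\pi(A)<1$ for some $A$.
We identify a signed measure $\nu\ll\pi$ with its density, so that $\pi$ itself is the function $1$.
We write $\ip\cdot\cdot$ and $\norm\cdot$ for the inner product and norm of $L_2(\pi)$, and $\norm\cdot$ also for the operator norm.
The norm of $L_1(\pi)$ is $\norm\cdot_1$, and $L_{2,0}(\pi)$ is the subspace of $L_2(\pi)$ with mean zero.
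For a probability measure $\mu\in L_2(\pi)$ we have $\norm{\mu-\pi}_{\TV}=\frac12\norm{\mu-\pi}_1$, and $\norm{\mu-\pi}^2=\norm\mu^2-1$ is the $\chi^2$-divergence.

\begin{definition}[Geometric ergodicity]
A Markov kernel $K$ is \emph{admissible} if $\nu\mapsto\nu K$ is a bounded operator on $L_2(\pi)$.
An admissible $K$ is \emph{$L_2(\pi)$-geometrically ergodic} ($L_2(\pi)$-GE) with factor $\rho\in(0,1)$ if it has a stationary distribution $\lambda\in L_2(\pi)$ such that $\sup_n\rho^{-n}\norm{\mu K^n-\lambda}<\infty$ for every probability measure $\mu\in L_2(\pi)$.
\end{definition}

Each element of $L_{2,0}(\pi)$ is a multiple of a difference of two probability measures.
By the uniform boundedness principle, $L_2(\pi)$-GE with factor $\rho$ therefore gives an $M<\infty$ with
\begin{equation}\label{eq:ubp}
\norm{\nu K^n}\le M\rho^n\norm\nu\qquad(\nu\in L_{2,0}(\pi),\ n\ge0).
\end{equation}

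\subsection{Assumptions}\label{sec:assump}

Our standing assumptions are that
\begin{itemize}
\item $P$ is a Markov kernel with stationary distribution $\pi$;
\item $\Pe$ is an admissible Markov kernel with $\norm{P-\Pe}\le\epsilon$.
\end{itemize}
We call such a $\Pe$ an \emph{$\epsilon$-perturbation} of $P$.
Irreducible always means $\pi$-irreducible.
Irreducibility, aperiodicity and reversibility are assumed only where stated.

Let $T$ and $S$ be the operators by which $P$ and $\Pe$ act on densities.
Both preserve positivity and integrals, and so are contractions for $\norm\cdot_1$.
Moreover $T1=1$, $\norm T=1$, $\norm{S-T}\le\epsilon$, and the adjoint of $T$ is the usual action $f\mapsto Pf$ on functions.
The absolute gap and the singular value gap of $P$ are
\[
\alpha=1-\norm{T|_{L_{2,0}(\pi)}},\qquad
\gamma=\inf_{0\ne g\in L_{2,0}(\pi)}\frac{\norm{g-Tg}}{\norm g}.
\]

\begin{definition}[Escape profile]
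For $\pi(A)>0$ let $T_A=\one_AT\one_A$, with $T_A^0=\one_A$, and let
$G(A)=\sup_N\norm{\sum_{j<N}T_A^j}\in[1,\infty]$.
For $\delta\in(0,1)$ set
\[
\kappa_\delta=\inf\{1/G(A):0<\pi(A)\le\delta\},\qquad
\kappa=\lim_{\delta\downarrow0}\kappa_\delta=\sup_\delta\kappa_\delta ,
\]
where $\inf\emptyset=\infty$.
\end{definition}

Thus $\kappa\le1$ if there are sets of arbitrarily small positive measure.
Otherwise, as on a finite space, $\kappa=\infty$.

\begin{proposition}[Comparison with spectral gaps]\label{prop:compare}
For every $P$ we have $\alpha\le\gamma\le\kappa$.
If $P$ is reversible, then $1/G(A)=1-\norm{T_A}$ and
\[
\kappa_\delta=\inf\Bigl\{\frac{\ip f{f-Pf}}{\norm f^2}:f\ge0,\ 0<\pi(f>0)\le\delta\Bigr\}.
\]
\end{proposition}

See Appendix~\ref{ax:compare} for the proof.

\subsection{Convergence Rates and Closeness of Stationary Distributions}

When $\epsilon<\kappa$ we can choose $\delta,r\in(0,1)$ and a finite $k$ with
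\begin{equation}\label{eq:choice}
\epsilon<k\le\kappa_\delta,\qquad r>1-k+\epsilon .
\end{equation}
For any such choice, define
\begin{equation}\label{eq:CD}
C=\frac1{r-(1-k+\epsilon)},\qquad D=\frac{Ck}{(1-r)\sqrt\delta}\ge1 .
\end{equation}

\begin{theorem}[Stability on the whole range $\epsilon<\kappa$]\label{thm:main}
Under the assumptions of Section~\ref{sec:assump}, let $\epsilon<\kappa$ and let $\delta,k,r$ satisfy \eqref{eq:choice}.
\begin{itemize}
\item[(i)] $\Pe$ has a stationary distribution in $L_2(\pi)$. Every such distribution $\pe$ satisfies
\begin{equation}\label{eq:chi}
1+\norm{\pe-\pi}^2\le\frac1\delta\cdot\frac{k^2}{k^2-\epsilon^2}
\end{equation}
and $\gamma\norm{\pe-\pi}\le\epsilon\norm{\pe}$. In particular,
\begin{equation}\label{eq:gamma}
\norm{\pe-\pi}\le\frac{\epsilon}{\sqrt{\gamma^2-\epsilon^2}}\qquad\text{if }\epsilon<\gamma .
\end{equation}
\item[(ii)] For every probability measure $\mu\in L_2(\pi)$ and every $n\ge0$,
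\[
\norm{\mu\Pe^n}\le Cr^n\norm\mu+D .
\]
\item[(iii)] If $\Pe$ is irreducible and aperiodic, then it is $L_2(\pi)$-GE, and for every probability measure $\mu\in L_2(\pi)$,
\begin{equation}\label{eq:rate}
\limsup_n\norm{\mu\Pe^n-\pe}^{1/n}\le
\max\Bigl\{1-\kappa+\epsilon,\ \limsup_n\norm{\mu\Pe^n-\pe}_{\TV}^{1/n}\Bigr\}.
\end{equation}
\end{itemize}
\end{theorem}

This is proved in Appendix~\ref{ax:main}.
Since $\gamma\ge\alpha$, the bound \eqref{eq:gamma} contains \eqref{eq:NR}; once $\pe\in L_2(\pi)$ is known, it follows by the computation used in \cite{NR}.
For $\epsilon<\alpha$ their factor $1-\alpha+\epsilon$ also remains valid without reversibility, because it bounds the norm of $S$ on $L_{2,0}(\pi)$.

\begin{remark}[Perturbations that are small only on small sets]\label{rem:local}
Except for the two bounds involving $\gamma$, the proof uses only that $\Pe$ is admissible and that $\norm{\one_A(S-T)}\le\epsilon$ whenever $\pi(A)\le\delta$.
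The full norm $\norm{P-\Pe}$ may be arbitrarily large.
\end{remark}

\begin{corollary}[Other norms and time averages]\label{cor:other}
Let $\epsilon<\kappa$ and let $\Pe$ be irreducible and aperiodic.
There is a $\rho<1$ with $\sup_n\rho^{-n}\norm{\Pe^n(x,\cdot)-\pe}_{\TV}<\infty$ for $\pi$-almost every $x$.
If $\Pe$ is reversible, it is also $L_2(\pe)$-GE.
If $\epsilon<\gamma$, then for every probability measure $\mu\in L_2(\pi)$,
\[
\Bigl\lVert\frac1t\sum_{j<t}\mu\Pe^j-\pi\Bigr\rVert_{\TV}
\le\frac{\norm{\mu-\pe}}{t(\gamma-\epsilon)}+\frac{\epsilon}{2\sqrt{\gamma^2-\epsilon^2}} .
\]
\end{corollary}

The factor in Theorem~\ref{thm:main}(iii) cannot in general be bounded in terms of $P$ and $\epsilon$ alone once $\epsilon\ge\alpha$.
Indeed, the symmetric two-state chains that switch with probabilities $\alpha/2$ and $t/2$, where $0<t<\alpha$, are at distance $\alpha-t$, and the second has rate $1-t$.
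A conductance condition excludes this behaviour.
Let
\[
\Phi=1-\sup\Bigl\{\frac{\norm{P\one_B}}{\norm{\one_B}}:0<\pi(B)\le\tfrac23\Bigr\}.
\]
For chains that take short steps, $\Phi$ can be as large as a multiple of $\sqrt\alpha$ (Example~\ref{ex:ar}).

\begin{theorem}[An explicit rate for all perturbations]\label{thm:uniform}
Under the assumptions of Section~\ref{sec:assump}, let $\epsilon<\min(\kappa,\Phi)$.
With $r,C,D$ as in \eqref{eq:choice} and \eqref{eq:CD}, put
\[
\varphi=\Phi-\epsilon,\qquad
m=\Bigl\lceil\frac{\log(256D^2)}{\log(1+\varphi)}\Bigr\rceil,\qquad
\omega=\frac16\Bigl(\frac{\varphi}{512D^2}\Bigr)^m,
\]
and let $N\ge m$ be an integer with $Cr^N\le\frac14$.
Then $\Pe$ has exactly one stationary distribution $\pe$ in $L_2(\pi)$, and for every probability measure $\mu\in L_2(\pi)$,
\[
\norm{\mu\Pe^n-\pe}\le\Bigl(C+\frac{3D}\omega\Bigr)\Bigl(1-\frac\omega4\Bigr)^{\lfloor n/N\rfloor}\norm{\mu-\pe}.
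\]
\end{theorem}

These constants are crude, but they do not depend on $\Pe$, which need not be assumed irreducible or aperiodic.
Corollary~\ref{cor:other} and Theorem~\ref{thm:uniform} are proved in Appendix~\ref{ax:uniform}.

\subsection{Optimality}

\begin{theorem}[Converse, for every chain]\label{thm:converse}
Let $P$ be irreducible and aperiodic with $\kappa<\infty$, and let $\epsilon>0$.
\begin{itemize}
\item[(i)] If $\epsilon\ge\kappa$, then some irreducible aperiodic $\epsilon$-perturbation of $P$ has no stationary distribution in $L_2(\pi)$.
\item[(ii)] If $\epsilon<\kappa$ and $P$ is reversible, then some irreducible aperiodic $\epsilon$-perturbation of $P$ is not $L_2(\pi)$-GE with any factor less than $1-\kappa+\epsilon$.
\end{itemize}
In both cases $\sup_x\norm{P(x,\cdot)-\Pe(x,\cdot)}_{\TV}$ can also be made arbitrarily small.
\end{theorem}

The construction is given in Appendix~\ref{ax:converse}.

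\begin{corollary}[The exact stability radius]\label{cor:radius}
Let $P$ be irreducible and aperiodic, and let $\epsilon\ge0$.
All irreducible aperiodic $\epsilon$-perturbations of $P$ are $L_2(\pi)$-GE if and only if $\epsilon<\kappa$.
In particular, $P$ is $L_2(\pi)$-GE if and only if $\kappa>0$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:converse} cover every case except $\epsilon=\kappa=0$.
If $P$ is $L_2(\pi)$-GE, then $I-T$ is invertible on $L_{2,0}(\pi)$ by \eqref{eq:ubp}, so $\kappa\ge\gamma>0$.
Hence $P$ itself is not $L_2(\pi)$-GE when $\kappa=0$.
\end{proof}

The converse concerns $L_2(\pi)$-GE, the conclusion of the main theorem of \cite{NR}.
For the weaker property of geometric ergodicity in total variation, Corollary~\ref{cor:other} shows that the radius is at least $\kappa$.
We prove equality for that property only for the chains of Proposition~\ref{prop:mh}.

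\begin{proposition}[Optimality of the bounds on $\pe$]\label{prop:sharp}\leavevmode
\begin{itemize}
\item[(i)] Let $0<\delta<\frac12$ and $0<\epsilon<k<1$.
The right side of \eqref{eq:chi} is the supremum of the left side over reversible three-state chains with $\kappa_\delta\ge k$ and their irreducible aperiodic $\epsilon$-perturbations.
\item[(ii)] For every $P$ and every $0<\epsilon\le\gamma$, some irreducible aperiodic $\epsilon$-perturbation has $\norm{\pe-\pi}\ge\epsilon/(8\gamma)$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{ax:sharp}.
Two different constants thus govern the problem.
For each chain, the worst-case bias is of order $\epsilon/\gamma$ when $\epsilon\le\gamma/2$.
It is no longer small when $\epsilon\ge\gamma$, but it stays finite until $\epsilon$ reaches $\kappa$.

\section{Applications to Markov Chain Monte Carlo}\label{sec:mcmc}

\subsection{Exact and Noisy Metropolis--Hastings}

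A Metropolis--Hastings kernel has the form
\begin{equation}\label{eq:mh}
P(x,\cdot)=(1-a(x))\delta_x+J(x,\cdot),
\end{equation}
where $J$ is the sub-Markov kernel of accepted moves and $a(x)=J(x,\Xx)$ is the acceptance probability at $x$.
Suppose that the target and the proposal have Lebesgue densities $\pi(x)$ and $q(y|x)$.
The squared Hilbert--Schmidt norm of $J$ on $L_2(\pi)$ is then
\[
\iint\frac{\min\{\pi(x)q(y|x),\pi(y)q(x|y)\}^2}{\pi(x)\pi(y)}\,dx\,dy\le\iint q(y|x)q(x|y)\,dx\,dy ,
\]
with both variables ranging over $\{\pi>0\}$.
So $J$ is compact for independence proposals, for Gaussian autoregressive proposals on $\mathbb R^d$ with coefficient in $(-1,1)$, and for bounded proposal densities when the target has bounded support.

\begin{proposition}[The radius is the least acceptance probability]\label{prop:mh}
Let $\pi$ be non-atomic.
Let $P$ be irreducible, aperiodic and of the form \eqref{eq:mh}, with $J$ compact on $L_2(\pi)$.
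Then $\kappa=a_*:=\operatorname{ess\,inf}a$.
For every $\epsilon>\kappa$, some irreducible aperiodic $\epsilon$-perturbation has no stationary distribution at all.
\end{proposition}

\begin{proof}
Write $T=(1-a)+\mathsf J$, where $\mathsf J$ is the action of $J$ on densities.
Multiplication by $\one_A$ tends strongly to zero as $\pi(A)\to0$.
By compactness, $c(\delta):=\sup_{\pi(A)\le\delta}\norm{\mathsf J\one_A}\to0$ as $\delta\to0$.
Since $\norm{T_A}\le1-a_*+c(\delta)$ when $\pi(A)\le\delta$, we get $\kappa\ge a_*$.
For $\eta,\delta>0$, choose $A\subset\{a<a_*+\eta\}$ with $0<\pi(A)\le\delta$.
Then $T_A\ge(1-a_*-\eta)_+\one_A$ on non-negative functions, so $G(A)\ge1/(a_*+\eta)$.
Hence $\kappa=a_*$.

Given $\epsilon>a_*$, take $A$ as above with $a_*+\eta+c(\delta)\le\epsilon$.
Choose a measurable $b:\Xx\to[0,1)$ that vanishes off $A$ and has $\int(1-b)^{-1}d\pi=\infty$.
The kernel $\Pe(x,\cdot)=b(x)\delta_x+(1-b(x))P(x,\cdot)$ is irreducible and aperiodic, and $S-T=(a-\mathsf J)b$ has norm at most $\epsilon$.
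If $\lambda$ were a stationary distribution of $\Pe$, then $(1-b)\lambda$ would be a finite non-zero invariant measure of $P$, hence a multiple of $\pi$.
This would give $\lambda$ infinite mass.
\end{proof}

\begin{example}[A bimodal target]
Let $\beta>0$, and let the target density on $[-3,3]$ be proportional to $e^{-\beta}$ on $(-1,1)$ and to $1$ elsewhere.
Use random walk proposals with increments uniform on $[-1,1]$.
At least half of the proposals from any point stay in the same interval of constancy, so $\kappa\ge\frac12$.
For $f=\operatorname{sign}$ we have $\alpha\le\ip f{f-Pf}\le2\pi((-1,1))\le e^{-\beta}$.
The permitted error therefore grows from at most $e^{-\beta}$ to at least $\frac12$.
\end{example}

A noisy Metropolis--Hastings algorithm uses a random or deterministic approximation to the probability of accepting a move from $x$ to $y$.
Suppose that the mean of the approximation is within $R$ of the true value for all $x,y$, and that the proposal kernel $Q$ is admissible.
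It is shown in \cite[Section~4]{NR} that the noisy kernel $\widehat P$ satisfies $\norm{\widehat P-P}\le R(1+\norm Q)$, and geometric ergodicity is deduced there when $R(1+\norm Q)<\alpha$.
By Theorem~\ref{thm:main}, an irreducible aperiodic $\widehat P$ is $L_2(\pi)$-GE as soon as
\[
R(1+\norm Q)<\kappa .
\]
Under the hypotheses of Proposition~\ref{prop:mh}, this can be checked without any estimate of the spectral gap.

\subsection{Autoregressive and Non-Reversible Chains}

\begin{example}[Gaussian AR(1)]\label{ex:ar}
Let $X_{n+1}=\rho X_n+\sqrt{1-\rho^2}\,Z_{n+1}$ on $\mathbb R^d$, where the $Z_n$ are independent standard normal and $\rho=1-\alpha\in(0,1)$.
Nelson's hypercontractivity theorem \cite{Nel} gives $\ip f{Tg}\le\norm f_{L_{1+\rho}(\pi)}\norm g_{L_{1+\rho}(\pi)}$.
By H\"older's inequality, $\norm{T_A}\le\pi(A)^{\alpha/(2-\alpha)}$.
Hence $\kappa_\delta\ge1-\delta^{\alpha/(2-\alpha)}$ and $\kappa=1$.
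Theorem~\ref{thm:main} applies for all $\epsilon<1$, and
\[
\norm{\pe}^2\le(1-k)^{-(2-\alpha)/\alpha}\,\frac{k^2}{k^2-\epsilon^2}\qquad(\epsilon<k<1).
\]

We bound $\Phi$ by the rotation argument of Kindler and O'Donnell \cite{KO}.
Let $W_t=Z_1\cos t+Z_2\sin t$, let $\psi(t)=\Pr(W_0\in B,\,W_t\notin B)$, and let $\vartheta=\arccos0$.
The Hermite expansion of $\one_B$ shows that $\psi$ is non-decreasing on $[0,\vartheta]$.
A union bound gives $\pi(B)\pi(B^c)=\psi(\vartheta)\le\ell\psi(\vartheta/\ell)$ for every integer $\ell\ge1$.
Take $\ell=\lceil2/\sqrt\alpha\rceil\le3/\sqrt\alpha$, so that $\vartheta/\ell\le\sqrt\alpha\le\arccos\rho^2$.
For $\pi(B)\le\frac23$ we obtain
\[
\norm{P\one_B}^2=\pi(B)-\psi(\arccos\rho^2)\le(1-\sqrt\alpha/9)\,\pi(B).
\]
So $\Phi\ge\sqrt\alpha/18$, and Theorem~\ref{thm:uniform} gives an explicit rate, independent of $d$, for all $\epsilon<\sqrt\alpha/18$.
\end{example}

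\begin{example}[A chain with no one-step contraction]
Let $X_n=(Y_n,Y_{n+1})$, with the $Y_n$ independent, identically distributed and non-constant.
Functions of one coordinate show that $\alpha=0$.
However $T^2=0$ on $L_{2,0}(\pi)$, so $(I-T)^{-1}=I+T$ there, and $\kappa\ge\gamma\ge\frac12$.
Theorem~\ref{thm:main}, including \eqref{eq:gamma}, applies for all $\epsilon<\frac12$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Cha} S. Chatterjee. Spectral gap of nonreversible Markov chains. arXiv:2310.10876.
\bibitem{CDJT} T. Cui, J. Dong, A. Jasra and X. T. Tong. Convergence speed and approximation accuracy of numerical MCMC. arXiv:2203.03104.
\bibitem{DMPS} R. Douc, E. Moulines, P. Priouret and P. Soulier. \emph{Markov Chains}. Springer, 2018.
\bibitem{FHL} D. Ferr\'e, L. Herv\'e and J. Ledoux. Regular perturbation of $V$-geometrically ergodic Markov chains. \emph{J. Appl. Probab.} 50 (2013).
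\bibitem{Fis} A. Fischer. Stability radii of infinite-dimensional positive systems. \emph{Math. Control Signals Systems} 10 (1997).
\bibitem{Glu} J. Gl\"uck. Spectral gaps for hyperbounded operators. arXiv:1802.09422.
\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006).
\bibitem{GW} F. Gong and L. Wu. Spectral gap of positive operators and applications. \emph{J. Math. Pures Appl.} 85 (2006).
\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{Hino} M. Hino. Exponential decay of positivity preserving semigroups on $L^p$. \emph{Osaka J. Math.} 37 (2000).
\bibitem{HS} D. Hinrichsen and N. K. Son. Stability radii of positive discrete-time systems under affine parameter perturbations. \emph{Internat. J. Robust Nonlinear Control} 8 (1998).
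\bibitem{JJ} N. Jain and B. Jamison. Contributions to Doeblin's theory of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 8 (1967).
\bibitem{JMMD} J. E. Johndrow, J. C. Mattingly, S. Mukherjee and D. Dunson. Optimal approximating Markov chains for Bayesian inference. arXiv:1508.03387.
\bibitem{KO} G. Kindler and R. O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{IEEE Conference on Computational Complexity}, 2012.
\bibitem{LLS} N. Lin, Y. Liu and A. Smith. Perturbation analysis of Markov chain Monte Carlo for graphical models. arXiv:2312.14246.
\bibitem{Mic} L. Miclo. On hyperboundedness and spectrum of Markov operators. \emph{Invent. Math.} 200 (2015).
\bibitem{Mit} A. Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. \emph{J. Appl. Probab.} 42 (2005).
\bibitem{NR} J. Negrea and J. S. Rosenthal. Approximations of geometrically ergodic reversible Markov chains. \emph{Adv. Appl. Probab.} 53 (2021). arXiv:1702.07441.
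\bibitem{Nel} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973).
\bibitem{RR97} G. O. Roberts and J. S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.} 2 (1997).
\bibitem{RR04} G. O. Roberts and J. S. Rosenthal. General state space Markov chains and MCMC algorithms. \emph{Probab. Surv.} 1 (2004).
\bibitem{RS} D. Rudolf and N. Schweizer. Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} 24 (2018).
\bibitem{RSQ} D. Rudolf, A. Smith and M. Quiroz. Perturbations of Markov chains. arXiv:2404.10251.
\bibitem{VS} D. Vial and V. Subramanian. Restart perturbations for reversible Markov chains: trichotomy and pre-cutoff equivalence. arXiv:1907.02926.
\bibitem{Wang} F.-Y. Wang. Criteria of spectral gap for Markov operators. \emph{J. Funct. Anal.} 266 (2014).
\bibitem{Xu} R. Xu. Singular-value gap of nonreversible Markov processes. arXiv:2606.01683.
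\end{thebibliography}

\appendix

\section{Proofs of the Upper Bounds}

We use throughout that the norm of a positivity preserving operator can be computed on non-negative functions.

\subsection{Proof of Proposition~\ref{prop:compare}}\label{ax:compare}

The triangle inequality gives $\alpha\le\gamma$.
To show $\gamma\le\kappa$, assume $\gamma>0$ and fix $0<\eta<\min(\gamma,1)$.
Let $0<\pi(A)\le\delta$, let $w\ge0$ in $L_2(\pi)$ vanish off $A$, and put $H=\sum_{j\ge0}(1-\eta)^jT^jw$.
Then $H-TH=w-\eta TH$ and $\norm H_1=\norm w_1/\eta\le\sqrt\delta\norm w/\eta$.
The definition of $\gamma$, applied to $H-\norm H_1$, gives
\[
\gamma(\norm H-\norm H_1)\le\norm w+\eta\norm H .
\]
Thus $\norm H\le L\norm w$ with $L=(1+\gamma\sqrt\delta/\eta)/(\gamma-\eta)$.
Hence $U=\sum_j(1-\eta)^jT_A^j$ has norm at most $L$.

The function $f=\sum_{j<N}T_A^jw$ satisfies $f-(1-\eta)T_Af\le w+\eta T_Af$.
Applying $U$ gives $\norm f\le L(\norm w+\eta\norm f)$.
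Therefore $\kappa_\delta\ge1/L-\eta$.
Letting $\delta\to0$ gives $\kappa\ge\gamma-2\eta$, and $\eta$ was arbitrary.

If $P$ is reversible, then $T_A$ is self-adjoint and preserves positivity.
Its norm $\lambda$ is therefore the supremum of $\ip f{Tf}$ over non-negative unit vectors vanishing off $A$, and lies in its spectrum.
So $\norm{\sum_{j<N}T_A^j}=\sum_{j<N}\lambda^j$, and both remaining claims follow. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ax:main}

The first lemma says that a density that is nearly invariant under $T$ cannot be very concentrated.

\begin{lemma}\label{lem:key}
Let $0<k\le\kappa_\delta$ be finite and let $0\le h\in L_2(\pi)$.
There is a set $A$ with $\pi(A)\le\delta$ such that
\[
\norm h^2\le\frac{\norm{\one_A(h-Th)_+}^2}{k^2}+\frac{\norm h_1^2}\delta .
\]
\end{lemma}

\begin{proof}
We may assume $\norm h_1=1$.
Choose $s\ge0$ with $\pi(h>s)\le\delta\le\pi(h\ge s)$.
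Let $A=\{h>s\}$, $f=(h-s)_+$ and $p=\norm f_1$.
Then $s\delta\le\norm{h\wedge s}_1=1-p$, so
\[
\norm h^2-\norm f^2=2sp+\norm{h\wedge s}^2\le2sp+s(1-p)\le\frac{(1-p)(1+p)}\delta\le\frac1\delta .
\]
It remains to show $\norm f\le\norm w/k$, where $w=\one_A(h-Th)_+$.
We may assume $\pi(A)>0$, so that $G(A)\le1/k$.
Since $T1=1$, we have $Tf\ge Th-s$.
On $A$ this gives $f=h-s\le Tf+(h-Th)$, and so $f\le T_Af+w$ almost everywhere.
By iteration,
\[
f\le T_A^Nf+\sum_{j<N}T_A^jw .
\]
The series $\sum_jT_A^jf$ has non-negative terms and partial sums bounded in $L_2(\pi)$.
It therefore converges in $L_2(\pi)$, and $T_A^Nf\to0$.
Hence $\norm f\le G(A)\norm w\le\norm w/k$.
\end{proof}

Applied to a discounted sum of iterates, this yields an inequality of Doeblin--Fortet type for the perturbed chain.

\begin{lemma}\label{lem:DF}
Under \eqref{eq:choice}, for all $g\in L_2(\pi)$ and $n\ge0$,
\begin{equation}\label{eq:DF}
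\norm{S^ng}\le Cr^n\norm g+D\norm g_1 .
\end{equation}
\end{lemma}

\begin{proof}
As $|S^ng|\le S^n|g|$, we may assume $g\ge0$.
Let $H=\sum_{j=0}^nr^{n-j}S^jg$.
Then
\[
S^ng\le H,\qquad\norm H_1\le\frac{\norm g_1}{1-r},\qquad rH-SH=r^{n+1}g-S^{n+1}g\le r^ng .
\]
Consequently $H-TH\le(1-r)H+(S-T)H+r^ng$.
Lemma~\ref{lem:key} now gives
\[
k\norm H\le\norm{\one_A(H-TH)_+}+\frac{k\norm H_1}{\sqrt\delta}
\le(1-r+\epsilon)\norm H+r^n\norm g+\frac{k\norm g_1}{(1-r)\sqrt\delta}.
\]
Since $k-(1-r+\epsilon)=1/C>0$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:harris}
Assume \eqref{eq:DF}.
Suppose that $m\ge1$ and $\omega\in(0,1]$ satisfy
\begin{equation}\label{eq:overlap}
\norm{S^m(u-v)}_1\le2(1-\omega)\quad\text{for all probability densities $u,v$ with }\norm u,\norm v\le8D .
\end{equation}
If $N\ge m$ and $Cr^N\le\frac14$, then for all $g\in L_{2,0}(\pi)$ and $n\ge0$,
\[
\norm{S^ng}\le(C+3D/\omega)(1-\omega/4)^{\lfloor n/N\rfloor}\norm g .
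\]
\end{lemma}

\begin{proof}
Let $\beta=\omega/(2D)$ and $\norm g_*=\norm g_1+\beta\norm g$.
Let $0\ne g\in L_{2,0}(\pi)$.
By \eqref{eq:DF},
\[
\norm{S^Ng}_*\le\norm{S^Ng}_1+\tfrac\omega2\norm g_1+\tfrac14\beta\norm g .
\]
If $\norm g\le4D\norm g_1$, then \eqref{eq:overlap} applies to the densities $2g_\pm/\norm g_1$ and gives $\norm{S^Ng}_1\le(1-\omega)\norm g_1$.
Otherwise $\omega\norm g_1\le\frac12\beta\norm g$, and so $\norm{S^Ng}_1\le\norm g_1\le(1-\omega)\norm g_1+\frac12\beta\norm g$.
In both cases
\[
\norm{S^Ng}_*\le(1-\tfrac\omega2)\norm g_1+\tfrac34\beta\norm g\le(1-\tfrac\omega4)\norm g_* .
\]
Since $S$ preserves $L_{2,0}(\pi)$, for $n=qN+l$ we get $\norm{S^ng}\le(1-\omega/4)^q\beta^{-1}\norm{S^lg}_*$.
Finally, \eqref{eq:DF} gives $\beta^{-1}\norm{S^lg}_*\le(2D/\omega+C+D)\norm g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is a case of Lemma~\ref{lem:DF}.

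(i) By Lemma~\ref{lem:DF}, the probability densities $h_t=t^{-1}\sum_{j<t}S^j1$ are bounded in $L_2(\pi)$, and $Sh_t-h_t=(S^t1-1)/t\to0$.
Any weak limit point is a probability density fixed by $S$.

Let $h\in L_2(\pi)$ be any probability density fixed by $S$.
Then $h-Th=(S-T)h$.
Lemma~\ref{lem:key} gives $\norm h^2\le(\epsilon/k)^2\norm h^2+1/\delta$, which is \eqref{eq:chi}.
Also $\gamma\norm{h-1}\le\norm{h-Th}\le\epsilon\norm h$.
Squaring this and using $\norm h^2=1+\norm{h-1}^2$ gives \eqref{eq:gamma}.

(iii) An irreducible kernel has at most one stationary distribution, and that distribution dominates every irreducibility measure \cite[Section~9.2]{DMPS}.
So $\pe$ is unique and equivalent to $\pi$.
By the convergence theorem for irreducible aperiodic chains with a stationary distribution \cite[Theorem~4]{RR04},
\[
e_n(x):=\norm{\Pe^n(x,\cdot)-\pe}_{\TV}\to0\quad\text{for $\pe$-almost every }x .
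\]
Hence $\norm{e_n}\to0$ by bounded convergence.
For probability densities $u,v$ of norm at most $8D$,
\[
\norm{S^n(u-v)}_1\le2\ip{u+v}{e_n}\le32D\norm{e_n}.
\]
So \eqref{eq:overlap} holds with $\omega=\frac12$ for some $m$.
Lemma~\ref{lem:harris}, applied to $g=\mu-\pe$, shows that $\Pe$ is $L_2(\pi)$-GE.

For \eqref{eq:rate}, take $z>\max\{r,\limsup_n\norm{S^ng}_1^{1/n}\}$ and $N\ge1$ with $Cr^N\le z^N/2$.
By \eqref{eq:DF}, the sequence $y_n=z^{-n}\norm{S^ng}$ satisfies
\[
y_{n+N}\le\tfrac12y_n+Dz^{-N}\sup_jz^{-j}\norm{S^jg}_1 ,
\]
so it is bounded.
Thus $\limsup_n\norm{S^ng}^{1/n}\le z$.
This proves \eqref{eq:rate}, since \eqref{eq:choice} allows $r$ to be arbitrarily close to $\max\{0,1-\kappa+\epsilon\}$.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:other} and Theorem~\ref{thm:uniform}}\label{ax:uniform}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
For the first two claims we argue as in \cite{NR}.
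If $\pe(F)>0$, then $\pe(\cdot\,|F)\in L_2(\pi)$, so the chain started from $\pe(\cdot\,|F)$ converges geometrically in total variation.
By \cite[Proposition~2.1]{RR97}, this property for a single hyper-small set $F$ implies geometric convergence in total variation from $\pe$-almost every point, with a common factor.
Hyper-small sets exist by \cite{JJ}.
For a reversible chain, that conclusion is equivalent to $L_2(\pe)$-GE \cite[Theorem~2.1]{RR97}.

Now let $\epsilon<\gamma$.
By \eqref{eq:ubp}, there is an $f\in L_{2,0}(\pi)$ with $f-Sf=\mu-\pe$.
It satisfies $(\gamma-\epsilon)\norm f\le\norm{f-Sf}=\norm{\mu-\pe}$.
The function $t^{-1}\sum_{j<t}S^j(\mu-\pe)=(f-S^tf)/t$ has $L_1$ norm at most $2\norm f/t$.
Combine this with \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:harris}, it suffices to verify \eqref{eq:overlap}.
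Let $p=1/(256D^2)$ and $s=\varphi p/2$.
For a probability density $u$ with $\norm u\le8D$, define
\[
A_0=\{u>\tfrac12\},\qquad A_{j+1}=\{S\one_{A_j}>s\}.
\]
By induction, $S^ju\ge\frac12s^j\one_{A_j}$.
Also $\frac12\le\ip u{\one_{A_0}}\le8D\sqrt{\pi(A_0)}$, so $\pi(A_0)\ge p$.

Suppose that $\pi(A_j)\ge p$ and $\pi(A_{j+1})\le\frac23$.
Since $S$ preserves integrals,
\[
(1-\tfrac\varphi2)\pi(A_j)\le\pi(A_j)-s\le\ip{\one_{A_{j+1}}}{S\one_{A_j}}
\le(1-\Phi+\epsilon)\sqrt{\pi(A_j)\pi(A_{j+1})}.
\]
As $(1-\varphi/2)^2\ge(1-\varphi)^2(1+\varphi)$, this gives $\pi(A_{j+1})\ge(1+\varphi)\pi(A_j)$.
By induction, $\pi(A_j)\ge\min\{\frac23,(1+\varphi)^jp\}$ for all $j$, and so $\pi(A_m)\ge\frac23$.

The sets $A_m$ obtained from two densities $u$ and $v$ intersect in measure at least $\frac13$.
Hence $\norm{S^mu\wedge S^mv}_1\ge s^m/6=\omega$, which is \eqref{eq:overlap}.
\end{proof}

\section{Proofs of the Lower Bounds}

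\subsection{Proof of Theorem~\ref{thm:converse}}\label{ax:converse}

Moving a very small mass into a still smaller set can have operator norm of order one.
The next lemma uses this to link a sequence of sets, while leaving the motion inside each of them almost unchanged.

\begin{lemma}[Linking small sets]\label{lem:cascade}
Let $0<\epsilon\le1$ and $0<c\le\epsilon^2/10$.
For $n\ge0$, let $\eta_n\in(0,1)$, and let $u_n,v_n$ be bounded non-negative unit vectors vanishing off a set $A_n$, where $\pi(A_n)\to0$.
After passing to a subsequence, indexed by $j\ge0$, there are disjoint sets $F_j\subset A_j$ with $\pi(A_j\setminus F_j)\le\eta_j$, and an $\epsilon$-perturbation with $\Pe\ge(1-c)P$, such that
\begin{equation}\label{eq:cascade}
Sh\ge S_0h:=\sum_j(1-\eta_j)T_{F_j}h+\sum_jt_j\ip{\bar v_j}h\,\bar u_{j+1}\qquad(0\le h\in L_2(\pi)).
\end{equation}
Here $\bar u_j=\one_{F_j}u_j$, $\bar v_j=\one_{F_j}v_j$ and $t_j=\epsilon\sqrt{1-2^{-j-1}}$.
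\end{lemma}

\begin{proof}
Let $\zeta_j=c4^{-j}$.
We have $\norm{Pu_n}_1=\norm{u_n}_1\le\sqrt{\pi(A_n)}\to0$.
Having selected the terms $0,\dots,j$, we can therefore select term $j+1$ so that
\[
\norm{u_{j+1}}_1\sup v_j\le\min(\zeta_j,\eta_j),
\]
and, by Markov's inequality, so that the set $B_{j+1}=A_{j+1}\cup\{Pu_{j+1}>\zeta_j\}$ has measure at most $2^{-j-1}\min_{i\le j}\eta_i$.
Put $F_i=A_i\setminus\bigcup_{j>i}B_j$.
These sets are disjoint, $\pi(A_i\setminus F_i)\le\eta_i$, and
\begin{equation}\label{eq:orth}
\norm{\one_{F_i}P\bar u_{j+1}}\le\zeta_j\qquad(i\le j).
\end{equation}

Let $\xi=\sum_jt_j\norm{\bar u_{j+1}}_1\bar v_j$.
Then $0\le\xi\le\min(\zeta_j,\eta_j)$ on $F_j$, and $\xi=0$ off $\bigcup_jF_j$.
Define the Markov kernel
\[
\Pe(x,dy)=(1-\xi(x))P(x,dy)+\sum_jt_j\bar v_j(x)\bar u_{j+1}(y)\,\pi(dy).
\]
It satisfies $\Pe\ge(1-c)P$ and \eqref{eq:cascade}.
Moreover $(S-T)h=Eh-T(\xi h)$, where $Eh=\sum_jt_j\ip{\bar v_j}h\bar u_{j+1}$.

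It remains to bound the norm.
Let $h\in L_2(\pi)$ and $x_j=\norm{\one_{F_j}h}$.
By disjointness,
\[
\norm{Eh}^2\le\sum_jt_j^2x_j^2,\qquad
\norm{T(\xi h)}^2\le\sum_j\zeta_j^2x_j^2\le c\sum_j2^{-j}x_j^2 .
\]
For the cross term we use \eqref{eq:orth} when $i\le j$, and $\norm{P\bar u_{j+1}}\le1$ when $i>j$:
\begin{align*}
|\ip{Eh}{T(\xi h)}|
&\le\sum_{i,j}x_j\,\zeta_ix_i\norm{\one_{F_i}P\bar u_{j+1}}
\le\sum_{i,j}\zeta_{\max(i,j)}x_ix_j\\
&\le c\Bigl(\sum_j2^{-j}x_j\Bigr)^2\le2c\sum_j2^{-j}x_j^2 .
\end{align*}
Since $5c\le\epsilon^2/2$, we conclude that
\[
\norm{(S-T)h}^2\le\sum_j(t_j^2+5c2^{-j})x_j^2\le\epsilon^2\norm h^2 .\qedhere
\]
\end{proof}

The inequality $\Pe\ge(1-c)P$ shows that $\Pe$ inherits irreducibility and aperiodicity from $P$.
It also gives $\norm{P(x,\cdot)-\Pe(x,\cdot)}_{\TV}\le c$ for all $x$, and $c$ may be taken arbitrarily small.

\begin{proof}[Proof of Theorem~\ref{thm:converse}(i)]
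Since $\kappa\le1$, we may assume $\epsilon\le1$.
We have $\kappa_\delta\le\epsilon$ for every $\delta$, so there are sets $A_n$ with $\pi(A_n)\to0$ and $G(A_n)>(1-2^{-n-1})/\epsilon$.
Choose integers $N_n$ and bounded non-negative unit vectors $u_n,v_n$ vanishing off $A_n$ with
\[
\sum_{l<N_n}\ip{v_n}{T_{A_n}^lu_n}>\frac{1-2^{-n-1}}\epsilon .
\]
For $F\subset A_n$, multiplication by $\one_F$ tends strongly to multiplication by $\one_{A_n}$ as $\pi(A_n\setminus F)\to0$.
So there is an $\eta_n\in(0,1)$ such that
\begin{equation}\label{eq:gain}
\sum_{l<N_n}(1-\eta_n)^l\ip{\one_Fv_n}{T_F^l(\one_Fu_n)}\ge\frac{1-2^{-n-1}}\epsilon
\end{equation}
whenever $F\subset A_n$ and $\pi(A_n\setminus F)\le\eta_n$.
Apply Lemma~\ref{lem:cascade}.
The right side of \eqref{eq:gain} increases with $n$, so \eqref{eq:gain} remains true after the subsequence is relabelled.

Suppose that $\Pe$ has a stationary density $h\in L_2(\pi)$, and put $b_j=\ip{\bar v_j}h$.
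Irreducibility gives $h>0$ almost everywhere, and $\bar v_0\ne0$ by \eqref{eq:gain}, so $b_0>0$.
From $h=Sh$ and \eqref{eq:cascade},
\[
h\ge(1-\eta_{j+1})T_{F_{j+1}}h+t_jb_j\bar u_{j+1}.
\]
Iterating gives $h\ge t_jb_j\sum_{l<N_{j+1}}(1-\eta_{j+1})^lT_{F_{j+1}}^l\bar u_{j+1}$.
Pairing with $\bar v_{j+1}$ and using \eqref{eq:gain}, we find
\[
b_{j+1}\ge\sqrt{1-2^{-j-1}}\,(1-2^{-j-2})\,b_j .
\]
The infinite product of these factors is positive, so $\inf_jb_j>0$.
But the $F_j$ are disjoint, so $\sum_jb_j^2\le\norm h^2<\infty$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(ii)]
Let $\tau=1-\kappa$.
By Proposition~\ref{prop:compare}, there are bounded non-negative unit vectors $u_n$, vanishing off sets $A_n$ with $\pi(A_n)\to0$, such that $\ip{u_n}{Tu_n}\to\tau$.
Apply Lemma~\ref{lem:cascade} with $v_n=u_n$, and with $\eta_n\to0$ so fast that $\eta_n\sup u_n^2\to0$.
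Then $\norm{\bar u_j-u_j}\to0$, and so $\ip{\bar u_j}{T_{F_j}\bar u_j}\to\tau$.
Proposition~\ref{prop:compare} also gives $\limsup_j\norm{T_{F_j}}\le\tau$.
Expanding the square shows that $\norm{T_{F_j}\bar u_j-\tau\bar u_j}\to0$.
Therefore
\[
S_0\bar u_j=\tau\bar u_j+\epsilon\bar u_{j+1}+o(1)\quad\text{in }L_2(\pi)\text{ as }j\to\infty .
\]
The operator $S_0$ preserves positivity and is dominated by $S$, so it is bounded.
For fixed $n$ it follows that
\[
S^n\bar u_j\ge S_0^n\bar u_j=\sum_{l=0}^n\binom nl\tau^{n-l}\epsilon^l\,\bar u_{j+l}+o(1).
\]
By disjointness and the Cauchy--Schwarz inequality,
\[
\liminf_j\norm{S^n\bar u_j}\ge\frac{(\tau+\epsilon)^n}{\sqrt{n+1}} .
\]
Suppose that $\Pe$ is $L_2(\pi)$-GE with factor $\rho$.
Apply \eqref{eq:ubp} to $\bar u_j-\norm{\bar u_j}_1\pe$.
Since $\norm{\bar u_j}_1\to0$, we obtain $(\tau+\epsilon)^n\le M\rho^n\sqrt{n+1}$ for all $n$.
Hence $\rho\ge\tau+\epsilon$.
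\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{ax:sharp}

(i) Fix $\delta<\delta'<\frac12$ and $0<e<\epsilon$.
On $\{0,1,2\}$ let $\pi=(1-\delta',\,\delta'(1-p),\,\delta'p)$, where $p>0$ is small.
Let $P_0$ have the transition probabilities $P_0(2,1)=k$ and $P_0(1,2)=kp/(1-p)$, and hold otherwise.
It is $\pi$-reversible.
Put
\[
a=e\sqrt{p(1-e^2/k^2)},\qquad b=e^2/k .
\]
Let $K_0$ have $K_0(0,1)=\theta$, $K_0(1,2)=P_0(1,2)+a$ and $K_0(2,1)=k-b$, and hold otherwise.
For $\theta=0$ we have $(K_0-P_0)f=(f(2)-f(1))(a\one_{\{1\}}+b\one_{\{2\}})$, whence
\[
\norm{K_0-P_0}^2=\frac{a^2}p+\frac{b^2}{1-p}\longrightarrow e^2\qquad(p\to0).
\]
So $\norm{K_0-P_0}\le\epsilon$ for small $p$ and small $\theta>0$.

Let $\Pi(x,\cdot)=\pi$, and for $\sigma\in(0,1)$ set $P=(1-\sigma)P_0+\sigma\Pi$ and $\Pe=(1-\sigma)K_0+\sigma\Pi$.
Both are irreducible and aperiodic, $P$ is reversible, and $\norm{P-\Pe}\le\epsilon$.
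For small $p$, the only non-empty set of measure at most $\delta$ is $\{2\}$, and $\kappa_\delta=1-P(2,2)\ge k$.

As $\sigma\to0$, $\pe$ tends to the unique stationary distribution $(0,1-q,q)$ of $K_0$, where $q/(1-q)=K_0(1,2)/(k-b)$.
As $p\to0$ we have $q/\sqrt p\to e/\sqrt{k^2-e^2}$.
The squared norm of this distribution is therefore
\[
\frac1{\delta'}\Bigl(\frac{(1-q)^2}{1-p}+\frac{q^2}p\Bigr)\longrightarrow\frac1{\delta'}\cdot\frac{k^2}{k^2-e^2}.
\]
Now let $\delta'\downarrow\delta$ and $e\uparrow\epsilon$.

(ii) Choose $f\in L_{2,0}(\pi)$ such that $g=f-Tf$ has norm one and $\norm f\ge3/(4\gamma)$.
Since $\norm{g_+}_1=\norm{g_-}_1\le\frac12$, the functions $\nu^\pm=1+g_\pm-\norm{g_\pm}_1$ are probability densities with
\[
\nu^\pm\ge\tfrac12,\qquad\norm{\nu^\pm-1}\le1,\qquad\nu^+-\nu^-=g .
\]
Let $\theta=\epsilon/2$, which is at most $1$ because $\gamma\le2$.
The kernels $P^\pm(x,\cdot)=(1-\theta)P(x,\cdot)+\theta\nu^\pm$ are irreducible and aperiodic.
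The difference $P^\pm-P$ sends a density $h$ with mean $\bar h$ to $\theta[\bar h(\nu^\pm-1)-T(h-\bar h)]$, so it has norm at most $\sqrt2\,\theta\le\epsilon$.

The stationary densities of $P^\pm$ are $h^\pm=\theta U\nu^\pm$, where $U=(I-(1-\theta)T)^{-1}$.
Let $y=Ug\in L_{2,0}(\pi)$.
Then $(I-T)(f-y)=\theta Ty$, so $\norm{f-y}\le\theta\norm y/\gamma\le\frac12\norm y$.
Hence $\norm y\ge\frac23\norm f\ge1/(2\gamma)$, and
\[
\norm{h^+-h^-}=\theta\norm y\ge\frac\epsilon{4\gamma}.
\]
At least one of $h^+$ and $h^-$ is therefore at distance at least $\epsilon/(8\gamma)$ from $1$. \qed

\end{document}
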